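\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Wavelet transforms in Gelfand-Shilov spaces]
{An elementary proof of the continuity of wavelet transforms in Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Pilipovi\'c, Raki\'c, Teofanov and Vindas on the continuity of the wavelet transform and the wavelet synthesis operator in Gelfand-Shilov spaces. It covers all dimensions and the full range of parameters, and it does not use the Fourier transform. Decay at both ends of the scale axis comes from a single application of Taylor's formula, and decay in the space variable comes from the triangle inequality.
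\end{abstract}

\maketitle

\section{Introduction}

The wavelet transform $\W_\psi$ converts regularity and cancellation of a function on $\R^n$ into localization on the upper half-space, and the synthesis operator $\M_\phi$ converts it back. For Schwartz functions with all moments vanishing, this principle is the basis of Holschneider's distributional wavelet theory \cite{hol}.

Its Gelfand-Shilov version is due to Pilipovi\'c, Raki\'c, Teofanov and Vindas \cite{PRTV}. They introduced spaces $\Sc^s_{t,\tau_1,\tau_2}(\HH)$ with prescribed exponential rates of decay in position and scale, and proved two continuity theorems, one for $\W$ and one for $\M$. From these they deduced a Calder\'on reproducing formula for ultradistributions. The theorem for $\W$ was later applied to wavelet expansions in \cite{PRTV2}, where it is noted that band-limited wavelets (the case $\rho_1=0$ below) may be included. Related one-dimensional estimates, formulated through the decay of a function and of its Fourier transform, were obtained by Fukuda, Kinoshita and Yoshino \cite{FKY}.

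Most of the work in \cite{PRTV} takes place in the frequency variable. For $\W$, one integrates by parts with powers of the Laplacian, expands by the Leibniz rule, separates low from high frequencies, and expands the Fourier transform of the signal at the origin. The proof for $\M$ uses a similar integration by parts, together with a Fourier isomorphism between spaces on the half-space.

Our aim is to show that these steps can be dispensed with. We replace them by two observations. First, interchanging the wavelet and the signal turns the scale $a$ into $1/a$, so the easy estimate at small scales already contains the estimate at large scales. Second, decay in the position variable needs neither smoothness nor further cancellation. It follows from the inequality
\begin{equation}\label{key}
\Big|\,|b+ay|^{1/t}-|b|^{1/t}\Big|\le a^{1/(t-\rho)}+|y|^{1/\rho},
\qquad b,y\in\R^n,\ a>0,\ t>\rho>1,
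\end{equation}
which also gives the theorem for $\M$. To check \eqref{key}, let $\lambda$ be the larger of the two terms on the right. Then $a|y|\le\lambda^{t-\rho}\lambda^{\rho}=\lambda^t$, while the left side is at most $(a|y|)^{1/t}$ because $u\mapsto u^{1/t}$ is subadditive.

The individual ingredients are known. The Taylor estimate at small scales, and the device of multiplying two bounds and taking a square root, occur in the proof of \cite[Theorem 1]{PRTV}. The balance of exponents in \eqref{key} appears in \cite[Proposition 3]{PRTV}, where it is used to bound the growth of transforms of ultradistributions. The symmetry between wavelet and signal is classical, cf.\ \cite{hol}. So is the use of the moments of the more concentrated of two functions, as in the almost orthogonality estimates of Frazier and Jawerth \cite{FJ}. Our contribution is to show that these ingredients alone give both theorems with no loss in any index. No result of \cite{PRTV} is assumed.

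Section \ref{spaces} recalls the spaces and two routine facts about their topologies. The theorems are stated in Section \ref{results} and proved in Section \ref{proofs}.

\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$, $\HH=\R^n\times(0,\infty)$ and $\langle b\rangle=(1+|b|^2)^{1/2}$, and we use standard multi-index notation. The letters $A$, $C$, $c$ and the constants implied by $\lesssim$ are positive. They depend only on $n$, the indices of the spaces and the parameter $h$, unless a subscript shows a further dependence.

For $r>0$ and $u\ge0$, put $E_r(u)=\sup_{k\in\N}u^k/k!^r\ge1$. Since $v^k/k!\le e^v$ and $e^{v/2}=\sum_k2^{-k}v^k/k!\le2\sup_kv^k/k!$ for $v=u^{1/r}$, we have
\begin{equation}\label{E}
2^{-r}e^{(r/2)u^{1/r}}\le E_r(u)\le e^{ru^{1/r}}.
\end{equation}
In particular, for $\varepsilon>0$ and $k\in\N$,
\begin{equation}\label{power}
u^k\le (r/\varepsilon)^{rk}\,k!^r\,e^{\varepsilon u^{1/r}}.
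\end{equation}

\section{Gelfand-Shilov type spaces}\label{spaces}

Let $\rho_1\ge0$ and $\rho_2>0$. The Gelfand-Shilov space $\Sc^{\rho_1}_{\rho_2}(\R^n)$ \cite{GS} is the inductive limit, as $h\to0^+$, of the spaces of smooth functions with finite norm
$$
p_h(\varphi)=\sup_{x\in\R^n,\ m,\beta\in\N^n}
\frac{h^{|m|+|\beta|}}{m!^{\rho_2}\beta!^{\rho_1}}\,|x^m\partial^\beta\varphi(x)|.
$$
We always take $0<h\le1$. The functions with $\int x^m\varphi(x)\,dx=0$ for all $m\in\N^n$ form a closed subspace $(\Sc^{\rho_1}_{\rho_2})_0(\R^n)$, which carries the relative topology.

\subsection{Spaces on the upper half-space}

\begin{definition}[\cite{PRTV}]
Let $s,t,\tau_1,\tau_2>0$. For $\Phi\in C^\infty(\HH)$ and $\alpha\in\N$, set
$$
p_{\alpha,h}(\Phi)=\sup
\frac{h^{|\beta|+k+l_1+l_2}}{\beta!^sk!^tl_1!^{\tau_1}l_2!^{\tau_2}}
\,(a^{l_1}+a^{-l_2})\,\langle b\rangle^k\,|\partial_a^\alpha\partial_b^\beta\Phi(b,a)|,
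$$
where $(b,a)\in\HH$, $\beta\in\N^n$ and $k,l_1,l_2\in\N$. The space $\Sc^s_{t,\tau_1,\tau_2}(\HH)$ consists of those $\Phi$ such that, for each $\alpha$, $p_{\alpha,h}(\Phi)$ is finite for some $h$. Its topology is the projective limit over $\alpha$ of the inductive limits over $h$.
\end{definition}

Increasing any of the four indices decreases $p_{\alpha,h}$, and so gives a continuous inclusion of spaces.

It is convenient to use exponential weights, as in \cite[Proposition 1]{PRTV}. Put
$$
\omega(b,a)=a^{1/\tau_1}+a^{-1/\tau_2}+|b|^{1/t},
$$
and
\begin{align*}
\|\varphi\|_h^{\rho_1,\rho_2}&=\sup_{x,\beta}\frac{h^{|\beta|}}{\beta!^{\rho_1}}\,e^{h|x|^{1/\rho_2}}\,|\partial^\beta\varphi(x)|,\\
q_{\alpha,h}(\Phi)&=\sup_{b,a,\beta}\frac{h^{|\beta|}}{\beta!^{s}}\,e^{h\omega(b,a)}\,|\partial_a^\alpha\partial_b^\beta\Phi(b,a)|.
\end{align*}

\begin{lemma}\label{norms}
Replacing $p_h$ by $\|\cdot\|_h^{\rho_1,\rho_2}$, and $p_{\alpha,h}$ by $q_{\alpha,h}$, changes neither the spaces nor their topologies.
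\end{lemma}

\begin{proof}
In $p_h$, the supremum over $m$ produces the weight $\prod_jE_{\rho_2}(h|x_j|)$. In $p_{\alpha,h}$, the supremum over $k,l_1,l_2$ produces $E_t(h\langle b\rangle)\,S$, where $S$ lies between the maximum and the sum of $E_{\tau_1}(ha)$ and $E_{\tau_2}(h/a)$. Thus $S$ lies between the square root of their product and twice their product. By \eqref{E}, each weight lies between $C^{-1}e^{cw}$ and $Ce^{c'w}$, with $w=|x|^{1/\rho_2}$ or $w=\omega(b,a)$ respectively, and with $c'\to0$ as $h\to0$. Hence each seminorm of either family dominates, up to a constant, a seminorm of the other family with smaller $h$.
\end{proof}

\subsection{Bilinear mappings}
By the Arzel\`a-Ascoli theorem, the Banach spaces defined by $\|\cdot\|_h^{\rho_1,\rho_2}$ are compactly included in one another as $h$ decreases. We use the following standard fact \cite[Theorem $7'$]{Kom}: if $X$ is the inductive limit of a sequence of Banach spaces $X_j$ with compact inclusions, and $Y\subset X$ is a closed subspace, then the relative topology of $Y$ is the inductive limit topology of the spaces $Y\cap X_j$. Thus $(\Sc^{\rho_1}_{\rho_2})_0(\R^n)$ is itself an inductive limit for the norms $\|\cdot\|_h^{\rho_1,\rho_2}$, $h=1,\frac12,\frac13,\dots$. The next well-known lemma then reduces continuity to estimates on unit balls.

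\begin{lemma}\label{bilinear}
Let $X$ and $X'$ be inductive limits of increasing sequences of normed spaces, with unit balls $B_j$ and $B_j'$. A bilinear mapping $T$ from $X\times X'$ into a locally convex space is continuous if every set $T(B_i\times B_j')$ is bounded.
\end{lemma}

\begin{proof}
Let $V$ be an absolutely convex neighborhood of zero. Choose $c_{ij}\ge1$ with $T(B_i\times B_j')\subset c_{ij}V$, and put $\varepsilon_j=1/\max_{i,l\le j}c_{il}$. Then $\varepsilon_i\varepsilon_jc_{ij}\le1$ for all $i,j$. The absolutely convex hulls of $\bigcup_j\varepsilon_jB_j$ and $\bigcup_j\varepsilon_jB_j'$ are neighborhoods of zero, and $T$ maps their product into $V$.
\end{proof}

\section{Wavelet transform of ultradifferentiable functions}\label{results}

The wavelet transform and the wavelet synthesis operator are given by
\begin{align*}
\W_\psi\varphi(b,a)&=\frac1{a^n}\int_{\R^n}\varphi(x)\,\overline{\psi}\Big(\frac{x-b}{a}\Big)\,dx
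=\int_{\R^n}\varphi(b+ay)\,\overline{\psi}(y)\,dy,\\
\M_\phi\Phi(x)&=\int_0^\infty\!\!\int_{\R^n}\Phi(b,a)\,\frac1{a^n}\,\phi\Big(\frac{x-b}{a}\Big)\,db\,\frac{da}{a}.
\end{align*}
Comparing the two expressions for $\W$, we obtain the symmetry
\begin{equation}\label{sym}
\W_\psi\varphi(b,a)=a^{-n}\,\overline{\W_\varphi\psi(-b/a,1/a)}.
\end{equation}

The following statements are Theorems 1 and 2 of \cite{PRTV}, with the value $\rho_1=0$ included.

\begin{theorem}\label{thW}
Suppose that $\rho_1\ge0$, $\rho_2>1$, $s>0$, $t>\rho_1+\rho_2$, $\tau_1>\rho_1$ and $\tau_2>\rho_2-1$. Put
$$
\sigma_1=\min\{s,\tau_2-\rho_2+1\},\qquad
\sigma_2=1-\rho_1+\min\{t-\rho_2,\tau_1\}.
$$
Then $(\psi,\varphi)\mapsto\W_\psi\varphi$ is a continuous mapping
$$
(\Sc^{\rho_1}_{\rho_2})_0(\R^n)\times(\Sc^{\sigma_1}_{\sigma_2})_0(\R^n)\to\Sc^s_{t,\tau_1,\tau_2}(\HH).
$$
\end{theorem}

\begin{theorem}\label{thM}
Suppose that $\rho_1\ge0$, $t>\rho_2>1$ and $s,\tau>0$. Then $(\phi,\Phi)\mapsto\M_\phi\Phi$ is a continuous mapping
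\begin{itemize}
\item[a)] $(\Sc^{\rho_1}_{\rho_2})_0(\R^n)\times\Sc^{\tau}_{t,t-\rho_2,s-\rho_1}(\HH)\to(\Sc^s_t)_0(\R^n)$, provided $s>\rho_1$;
\item[b)] $(\Sc^{\rho_1}_{\rho_2})_0(\R^n)\times\Sc^{s}_{t,t-\rho_2,\tau}(\HH)\to(\Sc^s_t)_0(\R^n)$.
\end{itemize}
Both assertions remain true if the subscript $0$ is dropped on both sides.
\end{theorem}

\begin{remark}
The last sentence of Theorem \ref{thM} is \cite[Remark 3]{PRTV}. The proof of Theorem \ref{thW} also shows that one value of $h$ serves for all the derivatives $\partial_a^\alpha\W_\psi\varphi$. For the extension of the two operators to ultradistributions by transposition, and the resulting Calder\'on formula, see \cite[Section 3.2]{PRTV}.
\end{remark}

\section{Proofs of main results}\label{proofs}

We need only one estimate involving cancellation.

\begin{lemma}\label{taylor}
Let $r\ge0$ and $\rho>1$. Suppose that $f$ is smooth with $|\partial^\gamma f|\le h^{-|\gamma|}\gamma!^r$ for all $\gamma\in\N^n$. Suppose that $g$ is continuous, that $|g(y)|\le e^{-h|y|^{1/\rho}}$, and that all moments of $g$ vanish. Then
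$$
|\W_gf(b,a)|\lesssim\exp\big(-c\,a^{-1/(r+\rho-1)}\big),\qquad(b,a)\in\HH.
$$
\end{lemma}

\begin{proof}
Let $k\in\N$. In $\int f(b+ay)\overline g(y)\,dy$ we may subtract from $f$ the terms of degree less than $k$ of its Taylor expansion at $b$. The remainder has modulus at most
$$
h^{-k}k!^r\sum_{|\gamma|=k}\frac{|(ay)^\gamma|}{\gamma!}\le(na/h)^k\,k!^{r-1}|y|^k.
$$
By \eqref{power} with $\varepsilon=h/2$, we have $\int|y|^k|g(y)|\,dy\lesssim(2\rho/h)^{\rho k}k!^\rho$. Hence $|\W_gf(b,a)|\lesssim(Aa)^kk!^{r+\rho-1}$, uniformly in $k$. The infimum of the right side over $k$ is $1/E_{r+\rho-1}(1/(Aa))$, and \eqref{E} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thW}}
The hypotheses give $\sigma_1>0$ and $\sigma_2>1$. We may assume that
$$
s=\sigma_1,\qquad\tau_2=\sigma_1+\rho_2-1,\qquad\tau_1=\rho_1+\sigma_2-1,\qquad t=\tau_1+\rho_2,
$$
since these values do not exceed the given ones. Note that $t>\sigma_2$. Let $\psi$ and $\varphi$ have all moments zero, with $\|\psi\|_h^{\rho_1,\rho_2}\le1$ and $\|\varphi\|_h^{\sigma_1,\sigma_2}\le1$. By Lemmas \ref{norms} and \ref{bilinear}, it suffices to find $h_0>0$, independent of $\psi$ and $\varphi$, with $q_{\alpha,h_0}(\W_\psi\varphi)\le C_\alpha$ for all $\alpha$.

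\smallskip
\emph{Step 1: decay in $a$.} For $a\le1$, Lemma \ref{taylor} with $(f,g)=(\varphi,\psi)$ bounds $|\W_\psi\varphi(b,a)|$ by $C\exp(-ca^{-1/\tau_2})$. For $a\ge1$, the symmetry \eqref{sym} and the same lemma with $(f,g)=(\psi,\varphi)$ bound it by $C\exp(-ca^{1/\tau_1})$. In each case the other one of $a^{1/\tau_1}$ and $a^{-1/\tau_2}$ is at most $1$. After decreasing $c$, we therefore have $2c\le h$ and
\begin{equation}\label{scale}
|\W_\psi\varphi(b,a)|\lesssim\exp\big(-2c\,(a^{1/\tau_1}+a^{-1/\tau_2})\big).
\end{equation}

\emph{Step 2: decay in $b$.} Since $t>\sigma_2$, we have $|\varphi(x)|\lesssim e^{-c|x|^{1/t}}$. So \eqref{key}, with $\rho=\rho_2$, gives
$$
|\varphi(b+ay)|\lesssim\exp\big(-c|b|^{1/t}+ca^{1/\tau_1}+c|y|^{1/\rho_2}\big).
$$
Integrating against $|\psi(y)|\le e^{-2c|y|^{1/\rho_2}}$, we get
$$
|\W_\psi\varphi(b,a)|\lesssim\exp\big(-c|b|^{1/t}+ca^{1/\tau_1}\big).
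$$
We multiply this by \eqref{scale} and take the square root. By homogeneity, the result is that for each $h$ there is $c>0$ such that
\begin{equation}\label{main}
|\W_\psi\varphi(b,a)|\lesssim\|\psi\|_h^{\rho_1,\rho_2}\,\|\varphi\|_h^{\sigma_1,\sigma_2}\,e^{-c\,\omega(b,a)}
\end{equation}
for all $\psi$ and $\varphi$ with vanishing moments.

\smallskip
\emph{Step 3: derivatives.} The derivatives of a wavelet transform are again sums of wavelet transforms. Indeed, differentiating $\varphi(b+ay)$ under the integral sign gives
$$
\partial_a^\alpha\partial_b^\beta\W_\psi\varphi
=\sum_{|\gamma|=\alpha}\frac{\alpha!}{\gamma!}\,\W_{y^\gamma\psi}(\partial^{\beta+\gamma}\varphi),
$$
and all moments of $y^\gamma\psi$ and of $\partial^{\beta+\gamma}\varphi$ vanish. Put $h_1=3^{-\sigma_1}h<h$. Then
$$
\|\partial^{\beta+\gamma}\varphi\|_{h_1}^{\sigma_1,\sigma_2}\le h_1^{-|\beta+\gamma|}(\beta!\,\gamma!)^{\sigma_1},
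\qquad
\|y^\gamma\psi\|_{h_1}^{\rho_1,\rho_2}\le C_\gamma.
$$
The first bound follows from $(\beta+\gamma+\delta)!\le3^{|\beta+\gamma+\delta|}\beta!\,\gamma!\,\delta!$. For the second, the product rule gives
$$
|\partial^\delta(y^\gamma\psi)(y)|\le C_\gamma(1+|\delta|)^{|\gamma|}(1+|y|)^{|\gamma|}\,h^{-|\delta|}\delta!^{\rho_1}e^{-h|y|^{1/\rho_2}},
$$
and the two polynomial factors are absorbed on passing from $h$ to $h_1$. Now \eqref{main}, with $h_1$ in place of $h$, yields
$$
|\partial_a^\alpha\partial_b^\beta\W_\psi\varphi(b,a)|\le C_\alpha\,h_1^{-|\beta|}\beta!^{s}\,e^{-c\,\omega(b,a)}.
$$
This is the required estimate, with $h_0=\min\{h_1,c\}$. \qed

\subsection{Proof of Theorem \ref{thM}}
Put $\tau_1=t-\rho_2$. Let $\tau_2=s-\rho_1$ in case a) and $\tau_2=\tau$ in case b). The half-space function space in question is continuously included in the inductive limit of the normed spaces $\{\Phi\in C^\infty(\HH):q_{0,h}(\Phi)<\infty\}$. By Lemmas \ref{norms} and \ref{bilinear}, continuity into $\Sc^s_t(\R^n)$ follows once we show that $\|\phi\|_h^{\rho_1,\rho_2}\le1$ and $q_{0,h}(\Phi)\le1$ imply $\|\M_\phi\Phi\|_{h_0}^{s,t}\lesssim1$, with $h_0$ independent of $\phi$ and $\Phi$.

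The inner integral in $\M_\phi\Phi(x)$ is a convolution, so $\partial_x^\beta$ may be placed on either factor. After the substitution $b=x-ay$, this derivative equals
$$
\int_{\R^n}a^{-|\beta|}\,\Phi(x-ay,a)\,\partial^\beta\phi(y)\,dy
=\int_{\R^n}(\partial_b^\beta\Phi)(x-ay,a)\,\phi(y)\,dy.
$$
In case b) we use the right side. In case a) we use the left side, together with
$$
a^{-|\beta|}\le A^{|\beta|}\beta!^{s-\rho_1}\exp\big(\tfrac h2a^{-1/\tau_2}\big),
$$
which follows from \eqref{power} and $|\beta|!\le n^{|\beta|}\beta!$. In both cases, after enlarging $A$, the integrand has modulus at most
$$
A^{|\beta|}\beta!^s\,e^{-hD/2},\qquad D=\omega(x-ay,a)+|y|^{1/\rho_2}.
$$
We have $D\ge|x|^{1/t}$ by \eqref{key}, and clearly $D\ge a^{1/\tau_1}+a^{-1/\tau_2}+|y|^{1/\rho_2}$. The integrand is therefore bounded by
\begin{equation}\label{majorant}
A^{|\beta|}\beta!^s\,e^{-\frac h4|x|^{1/t}}\cdot
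\exp\big(-\tfrac h4(a^{1/\tau_1}+a^{-1/\tau_2}+|y|^{1/\rho_2})\big).
\end{equation}
The last factor is integrable with respect to $dy\,da/a$. This justifies differentiation under the integral in $a$, and gives $\|\M_\phi\Phi\|^{s,t}_{h_0}\lesssim1$ with $h_0=\min\{1/A,h/4\}$.

Finally, suppose that all moments of $\phi$ vanish. The bound \eqref{majorant} with $\beta=0$ allows us to apply Fubini's theorem. For $m\in\N^n$ we obtain
$$
\int_{\R^n}x^m\M_\phi\Phi(x)\,dx
=\int_0^\infty\!\!\int_{\R^n}\Phi(b,a)\int_{\R^n}(b+ay)^m\phi(y)\,dy\,db\,\frac{da}{a}=0.
$$
Hence $\M_\phi\Phi\in(\Sc^s_t)_0(\R^n)$, and a) and b) follow by restriction. \qed

\end{document}
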